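\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Rt}{\widetilde{\mathbf{R}}_n}
\newcommand{\Rh}{\widehat{\mathbf{R}}_n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}

\title{Total Variation Approximation of Large Dimensional\\ Rank Correlation Matrices in the Marchenko--Pastur Regime\\ and its Applications}
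\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the randomized normal scores rank correlation matrix of $n$ observations from a $p$-dimensional Gaussian copula with arbitrary unknown continuous margins. The components may be dependent: we only assume that the eigenvalues of the latent correlation matrix stay away from zero and infinity. We prove that, whenever $p/n$ is bounded, the law of the whole $p\times p$ matrix is within total variation $o(1)$ of the law of a Pearson correlation matrix of $n$ Gaussian observations. The population matrix of these observations is a known entrywise transform of the latent one, and differs from it by $O(\log\log n/n)$ in spectral norm. Hence every distributional limit theorem for Gaussian sample correlation matrices in this setting has a rank version that needs no moment conditions. This covers linear spectral statistics, extreme eigenvalues and eigenvectors. As an application, Gaussian tests of complete independence and of independence between two groups of variables keep their asymptotic level and local power when computed from ranks.

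\medskip\noindent
\emph{MSC:} Primary 62H10; secondary 62H15, 60B20.

\noindent
\emph{Keywords:} rank correlation matrices, normal scores, total variation, random matrix theory, high dimensional independence test.
\end{abstract}

\section{Introduction}

Much of high dimensional multivariate analysis rests on the distribution of the Pearson correlation matrix. In the \emph{Marchenko--Pastur regime}, where the dimension $p$ is proportional to the sample size $n$, limit laws are known for its \emph{linear spectral statistics} (LSS) \cite{GHPY}, its determinant \cite{JY,Jiang}, its spiked eigenvalues and eigenvectors \cite{MJMY}, and the canonical correlations computed from it \cite{John,YP}. These results need Gaussian data or moment conditions.

Rank correlation matrices need neither, but their limit theorems have had to be proved one at a time. For Kendall's matrix, the limiting spectral distribution was found in \cite{BLR} and the Tracy--Widom law in \cite{Bao}. Li, Wang and Li \cite{LWL} proved the central limit theorem for its LSS and used it to build tests of independence. Central limit theorems for Spearman's matrix are in \cite{BLPZ,CW}. All these papers assume independent components. For dependent components, limiting spectral distributions were obtained in \cite{LWW,WW}.

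Behind this work lies a broader question: can the entire Gaussian theory be used when only ranks are trusted? The natural setting is the Gaussian copula model. For fixed $p$ the answer is positive. Klaassen and Wellner \cite{KW} showed that the normal scores correlation is efficient, and Hoff, Niu and Wellner \cite{HNW} showed that the rank likelihood has the same local limit as the Gaussian likelihood with unknown variances. For large $p$, rank estimators attain the Gaussian rates of convergence in sparse problems \cite{LHYLW,XZ}, and normal scores have recently been used for nonlinear shrinkage \cite{KA}. Rates and limiting spectra, however, do not determine the level or the power of a test.

In this paper we answer the question in the Marchenko--Pastur regime. We use the randomized normal scores of Bell and Doksum \cite{BD}. Theorem~\ref{thm:main} shows that the resulting rank correlation matrix $\Rt$ is close \emph{in total variation} to a Gaussian sample correlation matrix. It holds for every bounded ratio $p/n$, including $p>n$, and for every well-conditioned latent correlation matrix. To the best of our knowledge, no such approximation was known for a rank correlation matrix with dependent components in this regime. For comparison, the total variation theorem of Bubeck and Ganguly \cite{BG} for non-Gaussian Gram matrices concerns independent entries and requires $n\gg p^3$.

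The result does not follow by perturbation. Even for independent components, the Frobenius distance between $\Rt$ and the Pearson matrix of the latent data is of order $\sqrt{\log\log n}$ when $p\asymp n$, while one entry has standard deviation about $n^{-1/2}$. Instead we use the fact that a correlation matrix is unchanged when the centered data are rotated. We average the density of the scores over a random rotation and compute its second moment. Ranks are symmetric under permutations of the observations, and this symmetry eliminates the two lowest nontrivial levels of representations of the orthogonal group. That gain is what makes $p\asymp n$ accessible. The second moment does not tend to one in general. Its excess is accounted for by a single quadratic statistic, which amounts to a small change of the population matrix.

As an application we consider tests of independence. The most informative case is independence between two groups of variables. There the dependence within the groups is a nuisance parameter of dimension of order $p^2$, and results for independent components do not apply even under the null hypothesis.

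Throughout, $|\cdot|$ is the Euclidean norm. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $\R^{\circ k}$ is the $k$-th entrywise power. Constants $c,C>0$ do not depend on $n$, $p$ or $\R$. We write $\tO(a)$ for $O(a\log^Cn)$, and call a quantity \emph{negligible} if it is $O(n^{-k})$ for every $k$.

Section~\ref{sec:main} defines the matrix and states the main theorem. Section~\ref{sec:app} treats tests of independence. Section~\ref{sec:proof} proves the theorem, using the lemmas collected in Section~\ref{sec:lem}.

\section{Gaussian approximation of high-dimensional rank correlation matrices}\label{sec:main}

We observe $n$ independent copies of $(g_1(X_1),\dots,g_p(X_p))$, where $X\sim N(0,\R)$ and the $g_j$ are unknown strictly increasing functions. Fix $\kappa\ge1$, and let $\Theta_p(\kappa)$ be the set of $p\times p$ correlation matrices with all eigenvalues in $[1/\kappa,\kappa]$. We write $\Rh(\R)$ for the Pearson correlation matrix of $n$ independent $N(0,\R)$ vectors.

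\subsection{Preliminary results on normal scores}

Independently for each variable, draw $n$ independent standard normal numbers, with order statistics $W_{(1)}<\dots<W_{(n)}$. Replace the observation of rank $k$ by $W_{(k)}$. The \emph{randomized normal scores correlation matrix} $\Rt$ is the Pearson correlation matrix of the resulting array. It depends on the data only through the ranks, so its law does not depend on the $g_j$. If the components are independent, the array has i.i.d.\ normal entries, and $\Rt$ has exactly the law of $\Rh(\I)$.

The accuracy of normal scores is measured by
\[
\ell=\ell_n=\sum_{k=1}^n\var W_{(k)}\asymp\log\log n ;
\]
see \cite{BL} for the order of magnitude.

\subsection{Hermite decomposition}

Let $\HH=\{x\in\mathbb R^n:\sum_ix_i=0\}$ and $N=n-1=\dim\HH$. The centered latent columns $x_1,\dots,x_p$ are standard Gaussian vectors in $\HH$, and $x_j,x_k$ have correlation $R_{jk}$. Put $u_j=x_j/|x_j|$, and let $\tilde u_j$ be the $j$-th column of scores, centered and scaled to unit length. Then $\Rt=(\ip{\tilde u_j}{\tilde u_k})$. For the analysis we restore the latent scale and put
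\[
y_j=|x_j|\,\tilde u_j .
\]
We omit the index when speaking of one column. The vectors $u$ and $\tilde u$ are uniform on the unit sphere and conditionally i.i.d.\ given their common ranks. In particular $(u,\tilde u)$ is exchangeable. Let $\alpha=\E\ip u{\tilde u}$. By Lemma~\ref{lem:os}, $N(1-\alpha)=\ell+O(1)$.

Let $\varphi_n(r)=N^{-1}\E\ip{y_1}{y_2}$ when $R_{12}=r$. This function depends only on $n$. The map $x\mapsto\E[y\mid x]$ is odd and commutes with permutations of the coordinates. Permutations act irreducibly on $\HH$, so the linear term in the Hermite expansion of this map is $\alpha x$. Therefore
\begin{equation}\label{eq:phi}
\varphi_n(r)=\alpha^2r+\frac{b_n(r)}N,\qquad b_n(r)=\sum_{k\ge3,\ k\text{ odd}}b_{n,k}r^k,
\end{equation}
where $b_{n,k}\ge0$ and $b_n(1)\le\E|y-x|^2\le2\ell$. Define the correlation matrix $\R^*=(N^{-1}\E\ip{y_j}{y_k})$, so that
\[
R^*_{jj}=1,\qquad R^*_{jk}=\varphi_n(R_{jk})\quad(j\ne k).
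\]
Schur's inequality $\|\R^{\circ k}\|\le\|\R\|$ gives
\begin{equation}\label{eq:close}
\|\R^*-\R\|\le C\ell/n,\qquad |R^*_{jk}-R_{jk}|\le C|R_{jk}|\,\ell/n .
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$ and suppose that $p=p_n\le\kappa n$. Then, for arbitrary $g_1,\dots,g_p$,
\[
\sup_{\R\in\Theta_p(\kappa)}\TV\big(\Rt,\ \Rh(\R^*)\big)\longrightarrow0\qquad(n\to\infty),
\]
where $\TV$ is the total variation distance between the laws.
\end{theorem}

\begin{remark}
No sparsity or other structure is imposed on $\R$. The matrix $\R^*$ has the same zeros as $\R$, and equal entries of $\R$ remain equal. Hypotheses such as block independence, bandedness and Toeplitz structure are therefore preserved exactly.
\end{remark}

\begin{remark}
One cannot replace $\R^*$ by $\R$. Let $p\asymp n$, and let $\R$ consist of $p/2$ diagonal blocks of size two with a fixed correlation $r\ne0$. Under Gaussian sampling the average of the $p/2$ sample correlations within blocks estimates the common correlation with error $O_P(1/n)$. On the other hand, $\varphi_n(r)=r-(2r\ell+O(1))/n$ by Lemma~\ref{lem:os}. Hence $\TV(\Rt,\Rh(\R))\to1$. Some randomization is also necessary, because a function of the ranks alone has a discrete law.
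\end{remark}

The following statements are immediate from the theorem and \eqref{eq:close}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the following hold uniformly over $\Theta_p(\kappa)$.
\begin{enumerate}
\item[(i)] For any measurable maps $S_n$, we have $\TV\big(S_n(\Rt),S_n(\Rh(\R^*))\big)\to0$. In particular, LSS with arbitrary test functions, individual eigenvalues and eigenvectors have the same joint limit laws for the two matrices, with the same centering and scaling.
\item[(ii)] Let $L_n(\R,a)\in[0,1]$ be loss functions that are Lipschitz in $\R$ for the spectral norm, with constants $o(n/\log\log n)$. For any decision rules $D_n$,
\[
\E L_n\big(\R,D_n(\Rt)\big)-\E L_n\big(\R^*,D_n(\Rh(\R^*))\big)\to0 .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The theorem concerns normal scores and Gaussian copulas. It makes no claim about Kendall's or Spearman's matrix, about diverging spikes, or about $p/n\to\infty$.
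\end{remark}

\section{Application to Test of Independence}\label{sec:app}

Split the variables into two groups, with corresponding blocks $\R_{11},\R_{12},\R_{22}$ of $\R$. We consider the hypotheses
\[
H_0:\ \R=\I,\qquad\qquad H_0':\ \R_{12}=0 .
\]
A rank test is obtained by applying a Gaussian test to $\Rt$, with unchanged critical values. For $H_0$ one may use $\tr\Rt^2$, $\tr\Rt^4$ and $\log\det\Rt$, which are the analogues of the statistics in \cite{LWL}, or any other function of the matrix. For $H_0'$ the classical statistics of Wilks, Pillai and Roy are functions of the sample canonical correlations.

\begin{theorem}\label{thm:test}
Assume the conditions of Theorem~\ref{thm:main}, and let $\R=\R_n\in\Theta_p(\kappa)$.
\begin{enumerate}
\item[(i)] If $\|\R-\I\|_F=o(\sqrt n/\log\log n)$, then $\TV(\Rt,\Rh(\R))\to0$. Under $H_0$ the distance is zero.
\item[(ii)] If $p<n$ and $\|\R_{12}\|_F=o(\sqrt n/\log\log n)$, then the vectors of all canonical correlations of $\Rt$ and of $\Rh(\R)$ are at total variation distance $o(1)$.
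\end{enumerate}
\end{theorem}

Thus every test of $H_0$ based on the Pearson matrix has a distribution-free version with the same size and the same asymptotic power against the alternatives in (i). Every test of $H_0'$ based on canonical correlations has a rank version with the same asymptotic size and the same asymptotic power against the alternatives in (ii). Part (ii) places no further condition on $\R_{11}$ and $\R_{22}$.

\begin{proof}
(i) By \eqref{eq:close}, the Kullback--Leibler divergence between $n$ samples from $N(0,\R^*)$ and from $N(0,\R)$ is at most $Cn(\ell/n)^2\|\R-\I\|_F^2\to0$. Apply Pinsker's inequality and Theorem~\ref{thm:main}.

(ii) For Gaussian data, the law of the sample canonical correlations depends only on the singular values of $\R_{11}^{-1/2}\R_{12}\R_{22}^{-1/2}$. These are at most $1-\kappa^{-2}$. By \eqref{eq:close} and Mirsky's inequality, replacing $\R$ by $\R^*$ moves the vector of singular values by at most $C(\ell/n)\|\R_{12}\|_F$. Put both populations in canonical form and argue as in (i).
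\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Fix any sequence $\R\in\Theta_p(\kappa)$. Put $\sigma^2=1/(2\kappa)$ and $\rho^2=1-\sigma^2$, and write
\[
x_j=\rho m_j+\sigma\xi_j .
\]
Here the $\xi_j$ are i.i.d.\ standard Gaussian in $\HH$. The columns of $\M=(m_1,\dots,m_p)$ are standard Gaussian, independent of the $\xi_j$, with correlation matrix $\C=(\R-\sigma^2\I)/\rho^2$. The spectrum of $\C$ lies in $[1/(2\kappa),2\kappa]$. Given $\M$, the columns of $\Y=(y_1,\dots,y_p)$ are independent. Set
\[
\sigma_*^2=1-\alpha^2\rho^2,\qquad z_j=(y_j-\alpha\rho m_j)/\sigma_*,\qquad \delta(m)=\E[z\mid m].
\]
If $m,m'$ have correlation $r$, the expansion leading to \eqref{eq:phi} gives
\begin{equation}\label{eq:an}
\E\ip{\delta(m)}{\delta(m')}=a_n(r):=b_n(\rho^2r)/\sigma_*^2,\qquad a_n(1)\le C,
\end{equation}
where the bound is Lemma~\ref{lem:os}(iii). Let $\A$ have zero diagonal and entries $A_{jk}=a_n(C_{jk})$ for $j\ne k$. Then
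\[
\|\A\|\le C,\qquad V:=\frac1N\sum_{j<k}A_{jk}^2\le C .
\]

We use two Gaussian laws for $(\M,\Y)$. Under both, $\M$ has its true law and $(z_j)$ is centered Gaussian and independent of $\M$. Under $\QQ$ the $z_j$ are i.i.d.\ standard. Under $\GG$ they are standard with correlation matrix $\I+\A/N$. By \eqref{eq:phi}, under $\GG$ the $y_j$ have correlation matrix $\R^*$.

Let $O$ be Haar distributed on the orthogonal group of $\HH$, independently of everything else. The matrix $\Rt$ is unchanged when $\Y$ is replaced by $O\Y$. Hence Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}\label{lem:main}
The true law of $(O\M,O\Y)$ is at total variation distance $o(1)$ from $\GG$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:main}}

The proof has three steps.
\begin{itemize}
\item[] Step 1: Estimates for the density of one column.
\item[] Step 2: After a truncation, the density of $(O\M,O\Y)$ with respect to $\QQ$ has second moment at most $e^V+o(1)$.
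\item[] Step 3: This bound forces the density to be close to $d\GG/d\QQ$.
\end{itemize}
The passage from Step 2 to Step 3 follows the idea of small subgraph conditioning; see \cite{Jan}. For a function $f$ of several vectors, $f\circ O$ means that $O$ is applied to every argument, and $\bar f=\E_O(f\circ O)$.

\subsubsection{Step 1: The density of one column}

Let $P$ be the law of $(m,x)$. Let $\nu$ be the true law of $(m,y)$, and $Q$ its law under $\QQ$. Write
\[
e=m/|m|,\qquad y/|y|=te+\sqrt{1-t^2}\,\eta ,
\]
where $\eta$ is a unit vector in $e^\perp\subset\HH$. Under $P$ and $Q$, the vector $\eta$ is uniform given $(m,t,|y|)$. For a function $\psi(m,y)$, put $\psi_m=\psi(m,\cdot)$, and let $\psi_m^{(k)}$ be its spherical harmonic component of degree $k$ in $\eta$. Norms of these functions are taken in $L^2(Q(\cdot\mid m))$. Let $K=\lceil\log^3n\rceil$.

\begin{lemma}\label{lem:col}
There are $s,c_0\in(0,1/2)$, depending only on $\kappa$, with the following property. For every $\epsilon\in(0,1/10)$ and large $n$ there is a function $\psi\ge0$, invariant under simultaneous permutations and under $(m,y)\mapsto(-m,-y)$, such that the following hold.
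\begin{enumerate}
\item[(a)] The quantity $1-\E_Q[\psi\mid m]$ is nonnegative and negligible, uniformly in $m$. Moreover
\[
\|\psi-d\nu/dQ\|_{L^1(Q)}+|\E_Q\bar\psi^2-1|=O(n^{-1-\epsilon/2}),\qquad \E_Q\psi^{1+s}=\tO(1).
\]
\item[(b)] For all $m$, we have $\|\psi_m\|^2\le e^{C\log^2n}$ and $\|\psi^{(k)}_m\|^2\le n^\epsilon C_\epsilon^k$ for $k\le K$.
\item[(c)] There is a permutation equivariant map $e\mapsto\beta(e)\in e^\perp$ with $\E|\beta|^4=\tO(1)$ and $\E|\beta(e)-\delta(m)|^2\to0$. Conditionally on $|m|$, outside a set of values of negligible probability,
\[
\E\|\psi^{(0)}_m-1\|^2=\tO(N^{-1}),\qquad \E\big\|\psi_m^{(1)}-\sqrt{N-1}\ip{\beta(e)}\eta\big\|^2=\tO(N^{-1/2}).
\]
\item[(d)] For every rotation $U$ of $\HH$ with $\det U=1$ and $\|U-\I\|_F\le\log n$, we have $\|\psi-\psi\circ U\|_{L^1(Q)}\le n^{-c_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we reset $\tilde u=u$ whenever $N|\tilde u-u|^2>\log^2n$. By Lemma~\ref{lem:os} this has negligible probability, and $(u,\tilde u)$ remains exchangeable. Put $d=\tilde u-u$.

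\emph{The density and its moments.} Given $m$ and $|x|$, the direction of $x$ has density proportional to $\exp(\lambda\ip e\cdot)$, where $\lambda=\rho|m||x|/\sigma^2$. Since $|y|=|x|$, exchangeability gives
\[
f:=\frac{d\nu}{dP}=\E\big[\exp(\lambda\ip ed)\mid u\big],\qquad\text{evaluated at }u=y/|y| .
\]
Write $f=f_\theta(e,\eta)$ with $\theta=(t,\lambda/N)$.

Let $\mathcal W$ be the set where $G=(|m|^2,\ip my,|y|^2)/N$ is within $N^{-1/2}\log^2n$ of $(1,\rho,1)$. On $\mathcal W$, the parameter $\theta$ lies in a square $\mathcal T$ of side $CN^{-1/2}\log^2n$ centered at $(\rho,\rho/\sigma^2)$. Call $|m|$ \emph{typical} if $\big||m|^2/N-1\big|\le N^{-1/2}\log n$. Other values have negligible probability. Given any $m$ of typical length, $\mathcal W^c$ has negligible probability under $P$, $Q$ and $\nu$.

The function $\log(dP/dQ)$ is affine in $G$, with slopes $O(\ell)$ and value $O(\ell^2/N)$ at $(1,\rho,1)$. Hence $\omega=1_{\mathcal W}\,dP/dQ$ equals $1+\tO(N^{-1/2})$ on $\mathcal W$. We start with $\psi=\omega f$ and modify it later.

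Suppose that $v=tu+\sqrt{1-t^2}\,\xi$, where $\xi$ is uniform on the unit sphere of $u^\perp$ given $(u,d)$. Since $\ip ud=-|d|^2/2$,
\begin{equation}\label{eq:mgf}
\E\big[e^{a\ip vd}\mid u,d\big]\le\exp\Big(-\frac{at|d|^2}2+\frac{a^2(1-t^2)|d|^2}{2(N-1)}\Big).
\end{equation}
For $v=e$, $a=(1+s)\lambda$ and $\theta\in\mathcal T$, the exponent is at most $CsN|d|^2$. Choose $s$ small. Jensen's inequality, Lemma~\ref{lem:os}(ii) and the truncation give, uniformly on $\mathcal T$,
\begin{equation}\label{eq:mom}
\E f_\theta^{1+s}\le e^{C\ell}=\tO(1),\qquad \E f_\theta^2\le e^{C\log^2n},
\end{equation}
where $(e,\eta)$ is uniform.

Let $\mu$ have density proportional to $e^{N\rho t/\sigma^2}(1-t^2)^{(N-3)/2}$. It is strongly log-concave with parameter $N-3$, and its mode is $\rho+O(1/N)$. Let $I$ be the range of $t$ in $\mathcal T$, and put
\[
h_e(\eta)=\int_If_{(t,\rho/\sigma^2)}(e,\eta)\,\mu(dt),\qquad J(e)=\int h_e^{1+s}\,d\eta .
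\]
If $u$ has density proportional to $\exp(N\rho\ip eu/\sigma^2)$, then $h_e$ is the density of the $\eta$-coordinate of $\tilde u$ on the event $\ip e{\tilde u}\in I$. So $1-\int h_e\,d\eta$ is nonnegative and negligible. By \eqref{eq:mom}, $\E J=\tO(1)$. Lemma~\ref{lem:sph}(ii) and H\"older's inequality give
\begin{equation}\label{eq:h}
\sum_kr^k\|h_e^{(k)}\|^2\le\|h_e\|_{1+r}^2\le(1+J(e))^{2r/s},\qquad 0<r\le s .
\end{equation}
Define $\beta(e)$ by $h_e^{(1)}=\sqrt{N-1}\ip{\beta(e)}\eta$. Taking $r=s/4$ shows that $\E|\beta|^4=\tO(1)$.

\emph{Low degrees hardly depend on $\theta$.} Let $(e,u,u')$ be a uniformly rotated triple of unit vectors with $\ip eu=t$, $\ip e{u'}=t'$ and $\ip u{u'}=w$. Generate $d,d'$ independently from $u,u'$. For $\theta,\theta'\in\mathcal T$ and $|w-\rho^2|\le\sigma^2/2$, define
\[
\Gamma(\theta,\theta',w)=\E\exp\big(\lambda\ip ed+\lambda'\ip e{d'}\big).
\]
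Write $w=tt'+\sqrt{(1-t^2)(1-t'^2)}\,\zeta$. With the polynomials $P_k$ of Lemma~\ref{lem:sph},
\begin{equation}\label{eq:FH}
\Gamma=\sum_kP_k(\zeta)\,\E_e\ip{f_\theta^{(k)}}{f_{\theta'}^{(k)}} .
\end{equation}
For fixed $w$, we can write $e$ as a combination of $u$, $u'$ and a uniform unit vector orthogonal to both, with coefficients smooth in $(t,t')$. So the derivatives of the exponent in $(\theta,\theta')$ are bounded by a constant times
\[
Z=N\max_{v\in\{e,u,u'\}}\big(|\ip vd|+|\ip v{d'}|\big).
\]
By \eqref{eq:mgf}, $\E e^{aZ}\le C\exp(C(a+a^2)\log^2n)$ for $a>0$. Thus $Z>\log^4n$ has probability at most $e^{-c\log^6n}$. By the Cauchy--Schwarz inequality, this event contributes negligibly to the derivatives of $\Gamma$. Therefore
\begin{equation}\label{eq:der}
\text{the derivatives of $\Gamma$ in $(\theta,\theta')$ of order at most two are }\tO(\Gamma+1).
\end{equation}
In particular, for fixed $w$ the function $\Gamma+1$ varies by a factor of at most two on $\mathcal T^2$.

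Set $\lambda=\lambda'=N\rho/\sigma^2$. Integrate \eqref{eq:FH} over $t,t'\in I$ with respect to $\mu$, and over $\zeta\in[0,s/4]$. The result is $\tO(1)$, by Lemma~\ref{lem:sph}(i), \eqref{eq:mom}, and \eqref{eq:h} with $r=s/2$. Consequently, for every $(\theta,\theta')\in\mathcal T^2$, the integral of $\Gamma$ over those $w$ with $(w-\rho^2)/\sigma^2\in[s/32,s/5]$ is $\tO(1)$.

Now fix a smooth probability density $\chi$ supported in $[s/16,s/8]$. Put $\chi_k=\int\chi P_k$ and $B(\theta,\theta')=\int\chi(\zeta)\,\Gamma\,d\zeta$. Change the variable of integration to $w$ and use \eqref{eq:der}. This shows that the second derivatives of $B$ are $\tO(1)$. Hence
\[
\sum_k\chi_k\,\E_e\|f_\theta^{(k)}-f_{\theta'}^{(k)}\|^2=B(\theta,\theta)-2B(\theta,\theta')+B(\theta',\theta')=\tO(N^{-1}).
\]
By Lemma~\ref{lem:sph}(i) and \eqref{eq:mom}, the terms with $k>K$ have a negligible sum, and $\chi_k\ge(s/16)^k/2$ for $k\le K$. Average over $\theta'=(t',\rho/\sigma^2)$ with respect to $\mu$, and use \eqref{eq:h} and the estimate for $\omega$. Given any typical $|m|$, we obtain
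\begin{equation}\label{eq:smooth}
\E\|\psi_m^{(k)}-h_e^{(k)}\|^2\le C^k\,\tO(N^{-1}),\qquad k\le K .
\end{equation}

Up to a negligible error in $L^2$, we have $\delta(m)=\E_Q[\psi z\mid m]$. The coordinates of $z$ are orthonormal and contain only harmonic degrees $0$ and $1$. Also $\E_Q[h_e^{(1)}z\mid m]=(1+O(1/N))\beta(e)$. Bessel's inequality and \eqref{eq:smooth} now give $\E|\beta(e)-\delta(m)|^2\to0$.

\emph{The rotation average.} We have $\bar\psi=\omega\,\E f_\theta$. The argument for \eqref{eq:der}, together with \eqref{eq:mom}, shows that $\bar\psi$ and its first two derivatives in $G$ are $\tO(1)$ on $\mathcal W$. So $\bar\psi-1$ is within $\tO(1/N)$ in $L^2(Q)$ of an affine function of $G$ with coefficients $\tO(1)$. By the choice of $\alpha$, the means of $G$ under $\nu$ and $Q$ agree up to a negligible error. Thus $\bar\psi-1$ is orthogonal to that affine function, up to a negligible error. It follows that $\E_Q(\bar\psi-1)^2=\tO(N^{-2})$, and hence $\E_Q\bar\psi^2=1+\tO(N^{-2})$.

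\emph{Removing bad values of $m$.} Replace $\psi_m$ by $1$ if $|m|$ is not typical or if the bounds in (b) fail. For a suitable $C_\epsilon$ and given a typical $|m|$, failure has probability $\tO(n^{-1-\epsilon})$. Indeed, $J\le n^2$ outside probability $\tO(n^{-2})$, and then \eqref{eq:h} with $r=\epsilon s/8$ bounds $\|h_e^{(k)}\|^2$ by $2n^{\epsilon/2}r^{-k}$. The remaining bounds follow from Markov's inequality, \eqref{eq:smooth} and \eqref{eq:mom}.

The modification increases $\|\bar\psi\|_{L^2(Q)}$ by at most $\tO(n^{-1-\epsilon})$, and this norm is always at least $\E_Q\psi$. This proves (a) and (b). Part (c) follows from \eqref{eq:smooth}, using the fourth moment of $\beta$ on the modified set.

\emph{Proof of (d).} By (a), it suffices to bound $\|f-f\circ U\|_{L^1(P)}$. Under $P$, write $m=\rho x+\sigma b$ with $b$ standard Gaussian and independent of $x$. Then $f(m,x)$ is the expectation of $e^{S}$ over the scores, where
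\[
S=-\frac{\rho^2}{2\sigma^2}|y-x|^2+\frac\rho\sigma\ip b{y-x}.
\]
Integrating over $b$ and $|x|$ gives $\E e^{(1+s)S}\le\E e^{CsN|d|^2}=\tO(1)$ for small $s$.

Let $\tau=n^{-0.99}$. Let $(x',b')$ be a standard Gaussian pair having correlation $e^{-\tau}$ with $(x,b)$, and define $S'$ using the same scores. By Lemma~\ref{lem:noise}, $|S-S'|\le n^{-c}$ outside probability $n^{-c}$. H\"older's inequality then gives $\E|e^S-e^{S'}|\le n^{-c}$, with a smaller $c$. Let $T_\tau$ be the Ornstein--Uhlenbeck semigroup in $(x,b)$, and put $f_1=T_\tau(f\wedge n^{1/400})$. Then
\[
\|f-f_1\|_{L^1(P)}\le n^{-c},\qquad|\nabla f_1|\le Cn^{1/400}\tau^{-1/2}.
\]

For an antisymmetric operator $B$ on $\HH$, let $\partial_B$ be the derivative along the rotations $e^{tB}$. The quadratic form $B\mapsto\E(\partial_Bf_1)^2$ is permutation invariant. The representation of the symmetric group on $\Lambda^2\HH$ is irreducible, so this form is a multiple of $\|B\|_F^2$. Its trace is at most $\E(|x|^2+|b|^2)|\nabla f_1|^2$, and $\dim\Lambda^2\HH=N(N-1)/2$. Writing $U=e^B$ with $\|B\|_F\le2\log n$, we get
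\[
\|f_1-f_1\circ U\|_{L^2(P)}\le\|\partial_Bf_1\|_{L^2(P)}\le Cn^{1/400}(N\tau)^{-1/2}\log n=\tO(n^{-1/400}).
\]
This proves (d), with $c_0$ independent of $\epsilon$.
\end{proof}

\subsubsection{Step 2: The second moment}

Choose the parameters in the following order. Let $a\ge4\kappa$ be an even integer, and put
\[
L=n^{c_0/(2a+2)},\qquad\Lambda=nL^{-s/2}.
\]
Choose $\gamma\in(0,1/2)$ such that $\Lambda+n^{1-c_0/2}=o(n^{1-\gamma})$. Apply Lemma~\ref{lem:col} with $\epsilon=\gamma/(4a)$. With $\psi_j=\psi(m_j,y_j)$, define
\[
\Psi=\prod_{j=1}^p\psi_j\cdot1\Big\{\sum_j\log_+(\psi_j/L)\le\Lambda\Big\}.
\]
By Lemma~\ref{lem:col}(a), $\prod_j\psi_j$ is within $o(1)$ of the true density of $(\M,\Y)$ in $L^1(\QQ)$. The indicator removes mass at most $p\Lambda^{-1}\E_Q\psi\log_+(\psi/L)=\tO(L^{-s/2})$. So $\bar\Psi$ is within $o(1)$ of the density of $(O\M,O\Y)$ in $L^1(\QQ)$. We shall prove
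\begin{equation}\label{eq:second}
\E_\QQ\bar\Psi^2\le e^V+o(1).
\end{equation}

Put
\[
F_O(m)=\E_Q[\psi(m,y)\psi(Om,Oy)\mid m],\qquad g_O=F_O-1 .
\]
Define $F^L_O$ in the same way from $\psi\wedge L$. Conditional independence of the columns gives
\begin{equation}\label{eq:two}
\E_\QQ\bar\Psi^2=\E_O\E_\QQ[\Psi\cdot(\Psi\circ O)]\le\E_O\min\Big\{\E_{\M}\prod_jF_O(m_j),\ e^{2\Lambda}\E_{\M}\prod_jF_O^L(m_j)\Big\}.
\end{equation}

\emph{Averages over $O$.} Write $F_O=\sum_kF_{O,k}$, where $F_{O,k}$ is the contribution of harmonic degree $k$. Let
\[
F_O^{\rm lo}=\sum_{k\le2}F_{O,k},\qquad F_O^{\rm hi}=\sum_{k\ge3}F_{O,k},\qquad l_O(m)=\ip{O\beta(e)}{\beta(Oe)} .
\]
Given $m$ and $Om$, the restriction of $O$ to $e^\perp$ is a Haar isometry onto $(Oe)^\perp$. So Lemma~\ref{lem:haar} applies in dimension $N-1$, with levels equal to harmonic degrees. Given $|m|$, the vectors $e$ and $Oe$ are independent.

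By Lemma~\ref{lem:col}(b), $|F_O^{\rm lo}|\le Cn^\epsilon$, and $F_{O,k}$ has $L^4$ norm at most $Cn^\epsilon N^{-k/2}$ for $k=1,2$. Up to a negligible error, $|F_{O,0}-1|\le\|\psi^{(0)}_m-1\|\,\|\psi^{(0)}_{Om}-1\|$. Lemma~\ref{lem:col}(c) and \eqref{eq:an} therefore give
\[
\E(F_{O,0}-1)^2=\tO(N^{-2}),\qquad\E(F_{O,1}-l_O)^2=\tO(N^{-3/2}),\qquad\E l_O^2=\frac{(\E|\beta|^2)^2}{N-1}\le\frac CN .
\]
These expectations are over $O$ and $m$. Also $\E F_O^{\rm lo}=\E F_O=\E_Q\bar\psi^2$. Thus
\begin{equation}\label{eq:means}
\E F_O^{\rm lo}=1+O(n^{-1-\epsilon/2}),\quad\E(F_O^{\rm lo}-1-l_O)^2=o(N^{-1}),\quad\E(F_O^{\rm lo}-1)^4=\tO(n^{4\epsilon}N^{-2}).
\end{equation}

\emph{Deviations in $O$.} Let $n^\epsilon\le q\le n^{1-\gamma}$. For each $m$, Lemmas~\ref{lem:haar} and \ref{lem:col}(b) show that outside probability $Ce^{-2q}$,
\[
|F_O^{\rm hi}(m)|\le n^\epsilon\sum_{k=3}^K\Big(\frac{Cq}N\Big)^{k/2}C_\epsilon^k+C2^{-K}e^{C\log^2n}\le Cn^\epsilon(q/N)^{3/2}.
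\]
By Markov's inequality, for $O$ outside a set of probability $Ce^{-q}$, the values of $m$ violating this bound have probability at most $e^{-q}$. Since always $|F_O^{\rm hi}|\le e^{C\log^2n}$, for such $O$ we have
\begin{equation}\label{eq:hi}
(\E_m|F_O^{\rm hi}|^a)^{1/a}\le Cn^\epsilon(q/N)^{3/2}.
\end{equation}

For $1\le i\le4$ we have $\E_m(F_O^{\rm lo})^i=\ip{v_i}{v_i\circ O}$, where
\[
v_i(m,y^1,\dots,y^i)=\prod_{l=1}^i\sum_{k\le2}\psi^{(k)}_m(y^l)
\]
and the $y^l$ are conditionally independent with law $Q(\cdot\mid m)$. The function $v_i$ is permutation invariant, and $\|v_i\|^2\le Cn^{4\epsilon}$. By Lemma~\ref{lem:haar}(iii), outside probability $Ce^{-q}$,
\begin{equation}\label{eq:lo}
\big|\E_m(F_O^{\rm lo})^i-\E_O\E_m(F_O^{\rm lo})^i\big|\le Cn^{4\epsilon}(q/N)^{3/2},\qquad1\le i\le4 .
\end{equation}

For a sufficiently large constant $C_0$, define
\[
D(O)=N\big(|\E_mg_O|+\E_mg_O^4+\E_mg_O^a\big)+(N\E_mg_O^2-C_0)_+ .
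\]
Combine \eqref{eq:means}--\eqref{eq:lo} with $|F_O^{\rm lo}|\le Cn^\epsilon$ and $Nn^{a\epsilon}(q/N)^{3/2}\le Cn^{-\gamma/4}q$. This gives
\begin{equation}\label{eq:D}
\mathbb P\big(D(O)>Cn^{-\epsilon/2}+Cn^{-\gamma/4}q\big)\le Ce^{-q},\qquad n^\epsilon\le q\le n^{1-\gamma}.
\end{equation}
In particular $D(O)\to0$ in probability. Let $\mathcal O$ be the complement of the event in \eqref{eq:D} with $q=n^{1-\gamma}$. Integrating the tail bound shows that $\E e^{tD(O)}1_{\mathcal O}$ is bounded for every fixed $t$. By Lemma~\ref{lem:prod}(i), $\E_\M\prod_jF_O(m_j)\le Ce^{CD(O)}$. So this function of $O$ is uniformly integrable on $\mathcal O$.

\emph{Typical $O$.} Let $m,m'$ have a fixed correlation $r\in(0,1)$. We claim that
\begin{equation}\label{eq:cov}
N\,\E_{m,m'}[g_O(m)g_O(m')]-a_n(r)^2\to0\quad\text{in probability}.
\end{equation}
By \eqref{eq:means} and \eqref{eq:hi}, we may replace $g_O$ by $l_O$. The expectation then has the form $\ip v{v\circ O}$, where $v=(N-1)\ip{\beta(e)}\eta\ip{\beta(e')}{\eta'}$ is a permutation invariant function of four vectors and $\|v\|^2=\tO(1)$. By Lemma~\ref{lem:haar}(iii), it suffices to compute the mean over $O$.

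Condition on $e,e',Oe,Oe'$ and average over the remaining Haar isometry in dimension $N-2$. Since $\beta(e)\perp e$, the component of $\beta(e)$ in the plane of $e,e'$ has $L^4$ norm $\tO(N^{-1/2})$. The same is true of the other three values of $\beta$. So the mean equals
\[
\frac{\E\,k(\ip e{e'})^2}{N-2}+\tO(N^{-2}),\qquad k(w)=\E\big[\ip{\beta(e)}{\beta(e')}\mid\ip e{e'}=w\big].
\]
The function $k$ is a combination of the polynomials $P_i$ with nonnegative coefficients of sum $\E|\beta|^2\le C$. Since $\ip e{e'}\to r$ in probability, Lemma~\ref{lem:sph}(i) shows that $k(\ip e{e'})$ has variance $o(1)$. Its mean is $a_n(r)+o(1)$ by Lemma~\ref{lem:col}(c) and \eqref{eq:an}. This proves \eqref{eq:cov}.

Both terms in \eqref{eq:cov} are power series in $r$ with nonnegative coefficients, whose sums are bounded with probability tending to one. They contain only even powers, because $g_O$ is even and $a_n$ is odd. By Vitali's theorem, applied along almost surely convergent subsequences, each coefficient of the difference tends to zero in probability. For $j\ne k$ we have $|C_{jk}|\le1-1/(2\kappa)$, so
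\[
\frac1N\sum_{j<k}|C_{jk}|^i\le C\Big(1-\frac1{2\kappa}\Big)^{i},\qquad i\ge2 .
\]
It follows that $\sum_{j<k}\cov_\M(g_O(m_j),g_O(m_k))-V\to0$ in probability. Lemma~\ref{lem:prod}(ii) and uniform integrability yield
\begin{equation}\label{eq:good}
\E_O\Big[1_{\mathcal O}\,\E_\M\prod_jF_O(m_j)\Big]=e^V+o(1).
\end{equation}

\emph{Exceptional $O$.} Let $H(O)=\E_m(F_O^L-1)_+$. Since $F_O^L\le F_O$, we have $H(O)\le CN^{-1/2}$ with probability tending to one. By Lemma~\ref{lem:col}(d), $|H(O)-H(O')|\le Ln^{-c_0}$ whenever $\det O=\det O'$ and $\|O-O'\|_F\le\log n$.

A subset of $SO(N)$ of measure at least $1/2$ has a Frobenius $t$-neighborhood of measure at least $1-Ce^{-cNt^2}$ \cite{GM}. Apply this to both components of the orthogonal group. We find that $H(O)\le2Ln^{-c_0}$ outside probability $Ce^{-cN\log^2n}$. Moreover $F_O^L\le L$. So, when $H(O)\le2Ln^{-c_0}$, Lemma~\ref{lem:prod}(i) gives
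\[
\E_\M\prod_jF_O^L(m_j)\le\big(1+aL^aH(O)\big)^{p/a}\le\exp(Cn^{1-c_0/2}).
\]
The contribution of $\mathcal O^c$ to \eqref{eq:two} is therefore at most
\[
Ce^{2\Lambda}\Big(e^{-n^{1-\gamma}+Cn^{1-c_0/2}}+L^pe^{-cN\log^2n}\Big)\to0 .
\]
Together with \eqref{eq:good}, this proves \eqref{eq:second}.

\subsubsection{Step 3: Identification of the density}

Passing to a subsequence, assume that $V\to V_0\ge0$. Consider the rotation invariant statistic
\[
T=\frac1N\sum_{j<k}A_{jk}\ip{z_j}{z_k}.
\]
Under $\QQ$ it is a centered Gaussian quadratic form with variance $V$ and eigenvalues $O(1/N)$. So it converges in law to $N(0,V_0)$. Expanding $\log\det(\I+\A/N)$ and $(\I+\A/N)^{-1}$ to second order gives
\begin{equation}\label{eq:lan}
\log\frac{d\GG}{d\QQ}=T-\frac V2+o_P(1)\qquad\text{under }\QQ .
\end{equation}

We next show that $T$ converges to $N(V_0,V_0)$ under the true law. Write
\[
z_j=\frac{\alpha\sigma}{\sigma_*}\,\xi_j+r_j,\qquad r_j=\frac{y_j-\alpha x_j}{\sigma_*}=\delta_j+r_j^\circ,\qquad\delta_j=\delta(m_j).
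\]
Here $\alpha\sigma/\sigma_*\to1$ and $\E|r_j|^4\le C\ell^2$. Given $\M$, the pairs $(\xi_j,r_j^\circ)$ are independent and centered. Let $\Delta$ be the matrix with columns $\delta_j$, and let $v_*=\max_j\E[|r_j|^2\mid m_j]$. Then $\E v_*^2\le Cp\ell^2$ and $\E\|\Delta\A\|_F^4\le Cp^2\ell^2$. Expand $NT$ into four kinds of terms.
\begin{itemize}
\item The terms $\ip{\xi_j}{\xi_k}$ give the limit $N(0,V_0)$ after division by $N$.
\item The terms $\ip{\xi_j}{r_k^\circ}$ and $\ip{r_j^\circ}{r_k^\circ}$ are uncorrelated for different pairs $\{j,k\}$. Their weighted sum has second moment $O(p\ell^2)$.
\item The terms with exactly one factor $\delta$ have a sum with second moment at most $C\E(1+v_*)\|\Delta\A\|_F^2=O(p^{3/2}\ell^2)$.
\item The sum $\sum_{j<k}A_{jk}\ip{\delta_j}{\delta_k}$ has mean $NV$ by \eqref{eq:an}. Since $\nabla\delta(m)=(\rho/\sigma)\E[r\xi^{\mathsf T}\mid m]$, we have $\|\nabla\delta(m_j)\|^2\le Cv_*$. The Gaussian Poincar\'e inequality bounds the variance of the sum by $C\E v_*\|\Delta\A\|_F^2=O(p^{3/2}\ell^2)$.
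\end{itemize}
All these bounds are $o(N^2)$, which proves the assertion.

For fixed $B$, let $Z_B=e^{T-V/2}\wedge B$. By \eqref{eq:second},
\[
\E_\QQ(\bar\Psi-Z_B)^2\le e^V+o(1)-2\E_\QQ\bar\Psi Z_B+\E_\QQ Z_B^2 .
\]
Let $n\to\infty$ and then $B\to\infty$. By the two limit laws for $T$, both expectations on the right tend to $e^{V_0}$, so the right side tends to zero. With \eqref{eq:lan}, this shows that $\bar\Psi-d\GG/d\QQ\to0$ in $\QQ$-probability. Since $\bar\Psi$ is bounded in $L^2$, the positive part of the difference tends to zero in $L^1$. Since $\E_\QQ\bar\Psi\to1$, so does the whole difference. This proves Lemma~\ref{lem:main} and Theorem~\ref{thm:main}. \qed

\section{Some useful lemmas}\label{sec:lem}

Let $D\in\{N-1,N\}$, and let $P_k$ be the Gegenbauer polynomials of the unit sphere of $\mathbb R^D$, with $P_k(1)=1$. For a uniform pair $\eta,\eta'$ with inner product $\zeta$, the Funk--Hecke formula states that $\E f(\eta)f'(\eta')=\sum_kP_k(\zeta)\ip{f^{(k)}}{f'^{(k)}}$.

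\begin{lemma}\label{lem:sph}
(i) Fix $0<\zeta_0<\zeta_1<r<1$. Uniformly for $|\zeta|\le\zeta_1$, we have $|P_k(\zeta)|\le r^k+2e^{-cN}$ and $\sup_k|P_k(\zeta)-\zeta^k|\to0$. If $\zeta\ge\zeta_0$, $k\le K$ and $n$ is large, then $P_k(\zeta)\ge\zeta^k/2$.

(ii) (Beckner \cite{Beck}.) For $0<r\le1$, we have $\sum_kr^k\|f^{(k)}\|_2^2\le\|f\|_{1+r}^2$.
\end{lemma}

\begin{proof}[Proof of (i)]
Use Laplace's formula $P_k(\zeta)=\E(\zeta+i\sqrt{1-\zeta^2}\,v)^k$, where $v$ is a coordinate of a uniform unit vector in $\mathbb R^{D-1}$. The variable $\sqrt Nv$ is sub-Gaussian. The first bound follows by splitting according to whether $v^2\le r^2-\zeta_1^2$. Together with convergence for each fixed $k$, it gives the second. For the third, $|P_k(\zeta)\zeta^{-k}-1|\le\E e^{k|v|/\zeta}-1\to0$.
\end{proof}

\begin{lemma}\label{lem:os}
Let $d=\tilde u-u$.
\begin{enumerate}
\item[(i)] $\ell-2\le N(1-\alpha)=N\E|d|^2/2\le\ell-1$.
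\item[(ii)] $\mathbb P(\sqrt N|d|>\sqrt{2\ell}+t)\le2e^{-ct^2}$. Hence $\E e^{c'N|d|^2}\le e^{C\ell}$ for some $c'>0$.
\item[(iii)] For fixed $0<r<1$, the sequence $b_n(r)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The sample mean, the length $|x|$ and the direction $u$ of a normal sample are independent. So
\[
\var W_{(k)}=n^{-1}+N\var u_{(k)}+(\E u_{(k)})^2\var|x| .
\]
Sum over $k$, and use $\var|x|\le1$ and $\E|d|^2=2\sum_k\var u_{(k)}$. This gives (i). The number $|d|$ is the distance between two independent uniform unit vectors after sorting. Sorting is $1$-Lipschitz, so (ii) follows from concentration on the sphere.

A normal variable is an increasing Lipschitz function of a logistic variable. The $k$-th logistic order statistic has variance $\sum_{i\ge k}i^{-2}+\sum_{i>n-k}i^{-2}$. Hence $N\var u_{(k)}\le C/\min(k,n+1-k)$. For $q=1+r<2$, each coordinate of $y-x$ therefore satisfies
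\[
\E|(y-x)_i|^q\le\frac Cn\sum_{k\le n}k^{-q/2}\le Cn^{-q/2}.
\]
Gaussian hypercontractivity gives $b_n(r)\le\sum_i\|(y-x)_i\|_q^2\le C$.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $x,x'$ be standard Gaussian in $\HH$ with correlation $e^{-\tau}$, where $\tau=n^{-0.99}$. Construct $y,y'$ from the same scores. For large $n$, with probability at least $1-n^{-1/4}$,
\[
|(y-x)-(y'-x')|\le n^{-0.04}.
\]
\end{lemma}

\begin{proof}
Obtain $x,x'$ by centering standard Gaussian vectors $X,X'\in\mathbb R^n$ with the same correlation. Let $W_i,W_i'$ be the scores assigned to $X_i,X'_i$. Let $\Phi$ be the normal distribution function, and let $\Phi_X,\Phi_{X'},\Phi_W$ be the empirical ones. Put $\Delta=\sqrt\tau\log n$. Gaussian tail bounds, Bernstein's inequality and union bounds show that the following hold outside negligible probability.
\begin{itemize}
\item All $|X_i|\le\log n$, and all $|X_i-X_i'|\le\Delta$.
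\item The three empirical functions are within $\Delta$ of $\Phi$.
\item The quantity $\sup|\Phi_X-\Phi_{X'}|$ is $\tO(\sqrt{\Delta/n})$. So are the oscillations of $\Phi_X-\Phi$ and $\Phi_W-\Phi$ over intervals of normal measure at most $5\Delta$.
\item Every interval of normal measure $v$ contains $\tO(1+nv)$ of the $X_i$, and $\Phi(X_{(k)})=\tO(k/n)$ for all $k$.
\end{itemize}

First suppose that $n^{-0.1}\le\Phi(X_i)\le1-n^{-0.1}$. We have $\Phi_W(W_i)=\Phi_X(X_i)$ and $\Phi_W(W_i')=\Phi_{X'}(X_i')$. So these four points lie in an interval of normal measure at most $5\Delta$, and
\[
\Phi(W_i)-\Phi(W_i')=\Phi(X_i)-\Phi(X_i')+\tO(\sqrt{\Delta/n}).
\]
On that interval $\Phi'\ge cn^{-0.1}$, and $\Phi'$ is constant up to a relative error $\tO(n^{0.1}\Delta)$. Thus $W_i-W_i'=X_i-X_i'+O(n^{-0.64})$.

Next consider the lower tail; the upper tail is symmetric. It contains $O(n^{0.9})$ indices, whose contribution to $|X-X'|^2$ is $\tO(n^{-0.09})$. The expected number of pairs at distance at most $2\Delta$ in the region $\{\Phi\le3n^{-0.9}\}$ is $\tO(n^{0.2}\Delta)$. So, outside probability $o(n^{-1/4})$, the ranks $k\le n^{0.1}$ do not change. A larger rank $k$ changes by at most the number of points within $2\Delta$ of $X_{(k)}$, which is $\tO(1+k\Delta)$.

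By R\'enyi's representation, the variables $k\log\{\Phi(W_{(k+1)})/\Phi(W_{(k)})\}$ are standard exponential. So $W_{(k+1)}-W_{(k)}=\tO(1/k)$ for all $k\le n/4$, outside negligible probability. Hence $|W_i-W_i'|=\tO(1/k+\Delta)$ at rank $k>n^{0.1}$. The tail therefore contributes $\tO(n^{-0.09})$ to $|W-W'|^2$.

Altogether, $|(W-X)-(W'-X')|=\tO(n^{-0.045})$. Centering does not increase this norm. Let $w,w'$ be the centered scores, so that $|w|=|w'|$. Then
\[
y-y'=\frac{|x|}{|w|}(w-w')+\frac{|x|-|x'|}{|w|}\,w' .
\]
Outside negligible probability, $|x|/|w|=1+\tO(n^{-1/2})$ and $|x|-|x'|=\tO(\sqrt\tau)$. Since $|w-w'|=\tO(\sqrt{n\tau})$, the lemma follows.
\end{proof}

We use the following standard facts about $O(D)$; see \cite{GW}. Each irreducible representation occurring in a space of functions of at most five vectors is indexed by a partition $\lambda$ with at most five rows. It is realized in the traceless tensors of order $k=|\lambda|$, and we call $k$ its \emph{level}. The idea of proving moment bounds by comparing Haar and Gaussian matrices is taken from Ellis, Kindler, Lifshitz and Minzer \cite{EKLM}.

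\begin{lemma}\label{lem:haar}
Let $v,w$ belong to an orthogonal sum of such representations. Let $v_k,w_k$ be their components of level $k$, and put $Z_k=\ip{v_k}{Ow_k}$. There are $c_1,c_2>0$ such that the following hold for large $D$ and $1\le q\le c_2D$.
\begin{enumerate}
\item[(i)] $\|Z_k\|_{L^r}\le(Crk/D)^{k/2}\|v_k\|\|w_k\|$ for $k\ge1$ and $r\ge2$.
\item[(ii)] With probability at least $1-Ce^{-q}$,
\[
|Z_k|\le\min\Big\{\frac{C(q+k)}D,\frac14\Big\}^{k/2}\|v_k\|\|w_k\|\quad(1\le k\le c_1D),\qquad\Big|\sum_{k>c_1D}Z_k\Big|\le e^{-cD}\|v\|\|w\|.
\]
\item[(iii)] If the group is that of $\HH$ and $v$ is permutation invariant, then with probability at least $1-Ce^{-q}$,
\[
|\ip v{Ow}-\E\ip v{Ow}|\le C(q/N)^{3/2}\|v\|\|w\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the triangle and Cauchy--Schwarz inequalities, we may take $v,w$ to be unit vectors in one irreducible space $E_\lambda$ of traceless tensors. Write a standard Gaussian $D\times D$ matrix as $G=OS$, where $S=(G^{\mathsf T}G)^{1/2}$ is independent of $O$. By Schur's lemma, the compression of $\E S^{\otimes k}$ to $E_\lambda$ is a scalar $c_\lambda$. So
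\[
\E\big[\ip v{G^{\otimes k}w}\mid O\big]=c_\lambda\ip v{O^{\otimes k}w}.
\]
A highest weight vector of the complexification of $E_\lambda$ involves only the first ten coordinates. Since $S\succeq G^{\mathsf T}G/\|G\|$, the compression of $S$ to those coordinates is at least $c\sqrt D$ with probability at least $1/2$. Thus $c_\lambda\ge(c\sqrt D)^k/2$.

As $v$ is traceless, the homogeneous polynomial $\ip v{G^{\otimes k}w}$ is harmonic in $G$. It therefore lies in the $k$-th Wiener chaos and has second moment at most $k!$. Jensen's inequality and Gaussian hypercontractivity give (i).

(ii) Markov's inequality with $r=2+q/k$ gives the bound for $Z_k$ outside probability $e^{-q-2k}$, if $c_1,c_2$ are small. For unit vectors in $E_\lambda$ we have $\E\ip v{Ow}^2=1/\dim E_\lambda$. So (i) implies $\dim E_\lambda\ge e^{|\lambda|}$ when $|\lambda|\le c_1D$. By Weyl's dimension formula, deleting a column of $\lambda$ does not increase the dimension. Hence $\dim E_\lambda\ge e^{c_1D-5}$ when $|\lambda|>c_1D$. It follows that $\sum_{k>c_1D}Z_k$ has $L^2$ norm at most $Ce^{-c_1D/2}\|v\|\|w\|$, and Markov's inequality applies.

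(iii) The representations of levels one and two are $\HH$, $\Lambda^2\HH$ and the traceless symmetric matrices. None contains a nonzero permutation invariant vector. Indeed, $\HH$ has none, and the only invariants in $\HH\otimes\HH$ are multiples of the identity. So $v_1=v_2=0$. Since $Z_0=\E\ip v{Ow}$, it remains to sum (ii) over $k\ge3$.
\end{proof}

Part (ii) of the last lemma is a variant of the theorem of Breuer and Major \cite{BM}.

\begin{lemma}\label{lem:prod}
Let $p\le\kappa n$, and let $m_1,\dots,m_p$ be standard Gaussian vectors in $\HH$ whose correlation matrix $\C$ has spectrum in $[1/(2\kappa),2\kappa]$.
\begin{enumerate}
\item[(i)] (Chen, Dafnis and Paouris \cite{CDP}.) For $F\ge0$ and $r\ge\|\C\|$, we have $\E\prod_jF(m_j)\le(\E F^r)^{p/r}$.
\item[(ii)] Let $a\ge4\kappa$ be an even integer. Suppose that $g=g_n\ge-1$ satisfies $N\E g^2=O(1)$ and $N(|\E g|+\E g^4+\E g^a)\to0$. Then
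\[
\E\prod_j(1+g(m_j))=\exp\Big(\sum_{j<k}\cov(g(m_j),g(m_k))\Big)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (ii)]
By (i) and the bound $\E(1+g)^a\le1+a\E g+C(\E g^2+\E g^a)$, the product is bounded in $L^2$. Put $b=1/(4\kappa)$, and write $m_j=\sqrt{1-b}\,m_j'+\sqrt b\,\xi_j$ with i.i.d.\ standard Gaussian $\xi_j$ independent of $(m_j')$. Integrate out the $\xi_j$. This replaces $g$ by an Ornstein--Uhlenbeck average and $\C$ by $(\C-b\I)/(1-b)$. It preserves both sides of the assertion, the moment assumptions and the $L^2$ bound. So we may assume that the $k$-th chaos component $g_k$ satisfies $N\|g_k\|^2\le C(1-b)^k$.

The $k$-th chaos component of $\sum_jg(m_j)$ has variance at most $\|\C\|p\|g_k\|^2$. For $1\le i<k$, the $i$-th contraction of its kernel has squared norm at most
\[
C_k\|g_k\|^4\,\tr\big[(\C^{\circ i}\C^{\circ(k-i)})^2\big]=O(pN^{-2}).
\]
A sum of chaoses is asymptotically normal if the variances of its components converge, are uniformly summable, and all these contractions tend to zero \cite[Theorem 6.3.1]{NP}. Along subsequences, $\sum_jg(m_j)$ is therefore asymptotically centered normal, with variance $p\E g^2+2\sum_{j<k}\cov(g(m_j),g(m_k))$.

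Also $\var\sum_jg(m_j)^2\le\|\C\|p\E g^4\to0$ and $p\E|g|^3\to0$. So the logarithm of the product equals $\sum_jg(m_j)-p\E g^2/2+o_P(1)$. Uniform integrability completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BLR} Bandeira, A. S., Lodhia, A. and Rigollet, P. (2017). Mar\v cenko--Pastur law for Kendall's tau. \emph{Electron. Commun. Probab.} 22.
\bibitem{Bao} Bao, Z. (2019). Tracy--Widom limit for Kendall's tau. \emph{Ann. Statist.} 47, 3504--3532.
\bibitem{BLPZ} Bao, Z., Lin, L.-C., Pan, G. and Zhou, W. (2015). Spectral statistics of large dimensional Spearman's rank correlation matrix and its application. \emph{Ann. Statist.} 43, 2588--2623.
\bibitem{Beck} Beckner, W. (1992). Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. \emph{Proc. Natl. Acad. Sci. USA} 89, 4816--4819.
\bibitem{BD} Bell, C. B. and Doksum, K. A. (1965). Some new distribution-free statistics. \emph{Ann. Math. Statist.} 36, 203--214.
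\bibitem{BL} Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261.
\bibitem{BM} Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
\bibitem{BG} Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. \emph{Int. Math. Res. Not.} 2018, 588--606.
\bibitem{CW} Chen, H. and Wang, C. (2024). Large dimensional Spearman's rank correlation matrices: the central limit theorem and its applications. arXiv:2411.15861.
\bibitem{CDP} Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689.
\bibitem{EKLM} Ellis, D., Kindler, G., Lifshitz, N. and Minzer, D. (2024). Product mixing in compact Lie groups. \emph{Proc. 56th ACM Symposium on Theory of Computing}.
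\bibitem{GHPY} Gao, J., Han, X., Pan, G. and Yang, Y. (2017). High dimensional correlation matrices: the central limit theorem and its applications. \emph{J. R. Stat. Soc. B} 79, 677--693.
\bibitem{GW} Goodman, R. and Wallach, N. R. (2009). \emph{Symmetry, Representations, and Invariants}. Springer.
\bibitem{GM} Gromov, M. and Milman, V. D. (1983). A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105, 843--854.
\bibitem{HNW} Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. \emph{Bernoulli} 20, 604--622.
\bibitem{Jan} Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4, 369--405.
\bibitem{Jiang} Jiang, T. (2019). Determinant of sample correlation matrix with application. \emph{Ann. Appl. Probab.} 29.
\bibitem{JY} Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \emph{Ann. Statist.} 41.
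\bibitem{John} Johnstone, I. M. (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence. \emph{Ann. Statist.} 36.
\bibitem{KA} Karamikabir, H. and Arashi, M. (2026). MENS: Nonlinear shrinkage estimation in nonparanormal models for financial applications. arXiv:2607.19825.
\bibitem{KW} Klaassen, C. A. J. and Wellner, J. A. (1997). Efficient estimation in the bivariate normal copula model: normal margins are least favourable. \emph{Bernoulli} 3, 55--77.
\bibitem{LWW} Li, Z., Wang, C. and Wang, Q. (2023). On eigenvalues of a high-dimensional Kendall's rank correlation matrix with dependence. \emph{Sci. China Math.} 66, 2615--2640.
\bibitem{LWL} Li, Z., Wang, Q. and Li, R. (2021). Central limit theorem for linear spectral statistics of large dimensional Kendall's rank correlation matrices and its applications. \emph{Ann. Statist.} 49, 1569--1593.
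\bibitem{LHYLW} Liu, H., Han, F., Yuan, M., Lafferty, J. and Wasserman, L. (2012). High-dimensional semiparametric Gaussian copula graphical models. \emph{Ann. Statist.} 40.
\bibitem{MJMY} Morales-Jimenez, D., Johnstone, I. M., McKay, M. R. and Yang, J. (2021). Asymptotics of eigenstructure of sample correlation matrices for high-dimensional spiked models. \emph{Statist. Sinica} 31.
\bibitem{NP} Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\bibitem{WW} Wu, Z. and Wang, C. (2022). Limiting spectral distribution of large dimensional Spearman's rank correlation matrices. \emph{J. Multivariate Anal.} 191.
\bibitem{XZ} Xue, L. and Zou, H. (2012). Regularized rank-based estimation of high-dimensional nonparanormal graphical models. \emph{Ann. Statist.} 40.
\bibitem{YP} Yang, Y. and Pan, G. (2015). Independence test for high dimensional data based on regularized canonical correlation coefficients. \emph{Ann. Statist.} 43.
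\end{thebibliography}

\end{document}
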